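\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathbb M}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp conditions and rates for the large-population limit of group-structured populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puhalskii and Simon obtained a quasilinear evolution equation as the limit of a Markovian model with about $m$ groups, each containing about $n$ individuals of $\ell$ types. We determine how regular the group-level rates must be for this limit to hold, and how fast it is approached. The limit holds for all fission and extinction rates with modulus of continuity $\omega$ if and only if $\int_0^1(x\omega(x))^{-1/2}dx=\infty$. In particular, continuity is not enough. For Lipschitz rates, the error in a weighted bounded Lipschitz norm, uniformly on bounded time intervals, is at most of order $n^{-1/2}$ plus $m^{-1/2}$, $(\log m/m)^{1/2}$ or $m^{-1/\ell}$, according as $\ell=1$, $\ell=2$ or $\ell\ge3$. We find the rate for test functions of every integer order of smoothness and prove matching lower bounds, with no relation imposed between $n$ and $m$. For smooth models we also identify the limit law of the error.
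\end{abstract}

\section{Introduction}

When individuals live in colonies, herds or hosts, selection works on two levels. A cooperative trait may lose ground inside every group and still spread, because the groups in which it is common split more often or die out less often. Weighing the two effects requires a model that follows both levels in time.

Simon \cite{Sim10} proposed such a model, together with a PDE meant to approximate it. Individuals are born, die and migrate, while groups fission and become extinct. For nested Moran processes, in which the number and the size of the groups are fixed, Luo and Mattingly \cite{LM17} proved convergence to a PDE. Puhalskii and Simon \cite{PS17} took up Simon's model itself. Their main result, Theorem 2.1 in \cite{PS17}, asserts that the empirical measure of the group compositions converges in probability to the unique solution of a quasilinear equation as the group size $n$ and the number of groups $m$ grow. It assumes bounded rates, a bounded number of fragments per fission and continuous group-level rates. It gives no error estimate.

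This paper sharpens that result in three ways. Theorem \ref{th:lln} finds the exact modulus of continuity that the group-level rates need. The condition admits $x\log^2(1/x)$, so it is weaker than Osgood's condition. It excludes every H\"older class with exponent below one, so the continuity assumption of \cite{PS17} has to be strengthened. The theorem also allows unbounded numbers of fragments and, for bounded initial group sizes, polynomially growing death, fission and extinction rates. Theorem \ref{th:rate} gives the optimal rate of convergence in both $n$ and $m$. For two types and Lipschitz test functions, the rate is
\[
\frac1{\sqrt n}+\sqrt{\frac{\log m}{m}}\,.
\]
Theorem \ref{th:clt} shows that, for smooth models, the error consists of a bias of order $1/n$ and a Gaussian term of order $1/\sqrt m$. The balance between them changes at $m\asymp n^2$.

We know of no earlier error bound for this model. The closest results concern populations with one level. Fontbona and Mu\~noz-Hern\'andez \cite{FM21} treat interacting branching diffusions with logistic competition, where the branching rates do not depend on position and offspring start at the position of the parent. They bound the expected bounded Lipschitz distance at a fixed time by $Cm^{-1/4}$ in dimensions up to three. Borghi \cite{Bor26} obtains rates for replicator--mutator particle systems, and Fan, Hamza, Jagers and Klebaner \cite{FHJK20} prove a central limit theorem for populations structured by age and type. For independent samples, the rate $(\log m/m)^{1/2}$ in the plane is due to Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}.

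Several of our tools come from elsewhere. The compactness argument and the transport of test functions along characteristics follow \cite{LM17} and \cite{PS17}. Second-order differential inequalities were used to go beyond Osgood's condition for the Vlasov--Poisson system by Miot \cite{Mio16} and by Crippa, Inversi, Saffirio and Stefani \cite{CISS24}. Our equation is of first order, but it has a similar structure: the positions of the groups drive their numbers, and the numbers drive the positions through migration. Smoothing combined with Fourier analysis is the method of Bobkov and Ledoux \cite{BL21}, who build on Ambrosio, Stra and Trevisan \cite{AST19}; singular integrals also enter the lower bound in the latter paper. We apply the method to martingales in coordinates that move with the flow, which makes the estimate uniform in time at no cost. Norris \cite{Nor16} used martingale estimates and a linearised equation for a similar purpose in Kac's model.

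\section{The Markovian model and its limit}

Let $\U=\R_+^\ell$ and $\U_n=n^{-1}\Z_+^\ell\setminus\{0\}$. For $u\in\R^\ell$, put $\abs u=\sum_k\abs{u_k}$ and $w(u)=1+\abs u$. We write $e_k$ for the unit vectors and $\pr f\nu$ for $\int f\,d\nu$. A group has composition $u\in\U_n$ if it contains $nu_k$ individuals of type $k$, for $k=1,\dots,\ell$. The measure $\Lambda^{n,m}_t$ puts mass $1/m$ at the composition of each group present at time $t$. A group of composition $u$ is subject to the following events.
\begin{itemize}
\item Each member of type $k$ gives birth at rate $\beta^{n,m}_k(u)$, dies at rate $\delta^{n,m}_k(u)$ and migrates at rate $\mu^{n,m}_k(u)$. A migrant joins a uniformly chosen group, which may be its own. A group that loses its last member disappears.
\item The group fissions at rate $\phi^{n,m}(u)$. It is then replaced by a random number $J\ge1$ of groups with random compositions $v_1,\dots,v_J\in\U_n$ that add up to $u$. Expectation over the fragments, whose law may depend on $n$ and $m$, is denoted by $\bE_u$.
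\item The group becomes extinct at rate $\epsilon^{n,m}(u)\Lambda^{n,m}_t(\U)$.
\end{itemize}
This is the model of \cite{PS17} in scaled variables. Define
\begin{gather*}
F^{n,m}_k=u_k(\beta_k^{n,m}-\delta_k^{n,m}-\mu_k^{n,m}),\qquad g^{n,m}_k=u_k\mu_k^{n,m},\\
K^{n,m}f(u)=\phi^{n,m}(u)\,\bE_u\sum_{j\le J}f(v_j)\,.
\end{gather*}
Limits are taken along any sequence for which $n\to\infty$ and $m\to\infty$. The following is assumed throughout.
\begin{itemize}
\item[(A1)] There are $p\ge1$ and $C_0$ such that $\beta_k^{n,m}+\mu_k^{n,m}\le C_0$ and $\delta_k^{n,m}+\epsilon^{n,m}+\phi^{n,m}\bE_uJ^2\le C_0w^p$.
\item[(A2)] There are continuous functions $F,g,\phi,\epsilon$ on $\U$ and a kernel $\varphi(u,dv)$ such that, for every continuous $f$ of compact support, $Kf(u)=\int f(v)\varphi(u,dv)$ is continuous and the differences $F^{n,m}-F$, $g^{n,m}-g$, $\phi^{n,m}-\phi$, $\epsilon^{n,m}-\epsilon$, $K^{n,m}f-Kf$ tend to zero uniformly on bounded sets.
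\item[(A3)] The $\Lambda_0^{n,m}$ are nonrandom and converge in $\M_p$ to a measure $\lambda_0$ with $\lambda_0(\U\setminus\{0\})>0$. Here $\M_p$ is the space of measures $\nu$ on $\U$ with $\pr{w^p}\nu<\infty$, topologised by weak convergence of $w^p\nu$.
\item[(A4)] Either (a) $g(u)\ne0$ for all $u\ne0$, or (b) $\lambda_0(\{0\})=0$ and $\varphi(u,\{0\})=0$ for all $u\ne0$.
\end{itemize}
The number of individuals is dominated by a Yule process, and only finitely many states have a given number of individuals. Hence there is no explosion.

For a path $\lambda\in\mathbb C(\R_+,\M_p)$ starting at $\lambda_0$, let
\[
R_t=\lambda_t(\U),\qquad c_t=\frac{\pr g{\lambda_t}}{R_t},\qquad B_tf=Kf-(\phi+R_t\epsilon)f\,.
\]
We call $\lambda$ a \emph{solution} if $R_t>0$ for all $t$ and
\begin{equation}\label{eq:limit}
\pr f{\lambda_t}=\pr f{\lambda_0}+\int_0^t\pr{(F+c_r)\cdot\nabla f+B_rf}{\lambda_r}\,dr
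\end{equation}
for all $f\in\mathbb C^1_c(\U)$. These functions need not vanish on the boundary. This is the limit equation of \cite{PS17}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $\R_+$ that vanishes exactly at $0$. Let $\norm f_\omega$ be the least $H$ such that $\abs f\le Hw$ and
\[
\abs{f(u)-f(v)}\le H(w(u)+w(v))\,\omega(\abs{u-v})\,.
\]
For an integer $s\ge1$, with $D^jf$ denoting the weak derivatives of order $j$, let
\[
\norm f_s=\max_{0\le j\le s}\esssup\frac{\abs{D^jf}}{w}\,,\qquad
\norm\nu_{-s}=\sup_{\norm f_s\le1}\abs{\pr f\nu}\,.
\]
The norm $\norm\nu_{-1}$ is equivalent to the bounded Lipschitz norm of $w\nu$, so it metrises $\M_1$. Each $\norm\cdot_{-s}$ controls the number of groups and the number of individuals of every type. We use three regularity conditions.
\begin{itemize}
\item[$(R_\ast)$] $g=0$, $F$ is Lipschitz, and $\phi$, $\epsilon$, $K1$ are bounded.
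\item[$(R_\omega)$] $F$ and $g$ are Lipschitz, $\phi$ and $\epsilon$ are bounded and have a multiple of $\omega$ as a modulus of continuity, and $K$ is a bounded operator for $\norm\cdot_\omega$.
\item[$(R_s)$] The derivatives of $F$ and $g$ of orders $1,\dots,s$ and those of $\phi$ and $\epsilon$ of orders $0,\dots,s$ are essentially bounded, and $K$ is a bounded operator for $\norm\cdot_1$ and for $\norm\cdot_s$.
\end{itemize}
Note that $(R_s)$ implies $(R_\omega)$ with $\omega(x)=x$. Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $\chi_A(u)=\chi(\abs u/A)$. We say that a regularity condition holds \emph{locally} if all $\Lambda^{n,m}_0$ are carried by one bounded set and, for every $A$, the condition holds after $F,g,\phi,\epsilon,K$ have been multiplied by $\chi_A(u)$.

\begin{theorem}\label{th:lln}
\begin{enumerate}
\item The sequence $\Lambda^{n,m}$ is $C$--tight in $\mathbb D(\R_+,\M_p)$, and every limit point is almost surely a solution.
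\item Suppose that $(R_\ast)$ holds, or that $(R_\omega)$ holds with
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dx}{\sqrt{x\,\omega(x)}}=\infty\,.
\end{equation}
Then there is exactly one solution $\lambda$, and $\Lambda^{n,m}\to\lambda$ in probability in $\mathbb D(\R_+,\M_p)$. If the condition holds only locally, the same is true, with uniqueness among the solutions whose supports are bounded on bounded time intervals.
\item Let $\omega$ be any modulus for which \eqref{eq:osgood} fails. Then there is a sequence of models with $\ell=1$ that satisfies {\rm(A1)--(A4)} and $(R_\omega)$, for which \eqref{eq:limit} has more than one solution and $\Lambda^{n,m}_1$ does not converge in distribution.
\end{enumerate}
\end{theorem}

\begin{remark}
The standing hypothesis of \cite{PS17} bounds the total rates $nu_k(\beta_k^{n,m}+\delta_k^{n,m}+\mu_k^{n,m})$. Taken literally, it forces $F=g=0$, and then $(R_\ast)$ holds. We take it to be meant without the factor $n$ and with bounded per capita rates. On either reading, the hypotheses of \cite{PS17} give (A1) and (A2) with $p=1$. On the second reading, the example in part 3 meets all the hypotheses of Theorem 2.1 of \cite{PS17}. The step that fails there is the estimate, by the Lipschitz metric, of integrals of functions that are merely continuous. Random initial states that converge in probability are covered by part 2 on passing to almost surely convergent subsequences and conditioning. We do not revisit the results of \cite{PS17} on densities.
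\end{remark}

\begin{remark}
Condition (A4) is absent from \cite{PS17}, but it cannot be dropped. Take $\ell=1$ and start with $m$ groups of size $1$ and $m$ groups of size $n$. Let $\epsilon^{n,m}=1$, let individuals who are alone die at rate one, and allow no other events. Then $F=g=0$ and \eqref{eq:limit} gives $\dot R_t=-R_t^2$, whereas the actual limit obeys $\dot R_t=-R_t^2-\lambda_t(\{0\})$.
\end{remark}

We turn to the rate of convergence. Given $s$, let $\theta=\min(s,2)/2$ and
\begin{equation}\label{eq:gamma}
\gamma_{n,m}=n^{-\theta}+\varrho_m\,,\qquad
\varrho_m=\begin{cases}m^{-1/2},&\ell<2s,\\ (\log m/m)^{1/2},&\ell=2s,\\ m^{-s/\ell},&\ell>2s.\end{cases}
\end{equation}
Let $\Delta_{n,m}$ be the supremum over $u\in\U_n$ and $\norm f_s\le1$ of
\[
\frac{\abs{F^{n,m}-F}+\abs{g^{n,m}-g}+\abs{\phi^{n,m}-\phi}+\abs{\epsilon^{n,m}-\epsilon}+\abs{K^{n,m}f-Kf}}{w}\,(u)\,.
\]
If $(R_s)$ holds only locally, the supremum is restricted to $\abs u\le2A_T$. The radius $A_T$ is defined in Lemma \ref{le:moments} and does not depend on $n$ or $m$.

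\begin{theorem}\label{th:rate}
Let $s\ge1$ be an integer and let $T>0$.
\begin{enumerate}
\item Suppose that $(R_s)$ holds, globally or locally, and that
\begin{equation}\label{eq:initmom}
\sup_{n,m}\pr{w^{\ell+p+4}}{\Lambda_0^{n,m}}<\infty\,.
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[\rm(i)] $c_t\ne0$ for $t\le T$, which is always so under {\rm(A4)(a)};
\item[\rm(ii)] for $V(u)=\abs u^{-\theta}$, the numbers $\pr V{\Lambda_0^{n,m}}$ and the functions $K^{n,m}V/(V+w^p)$ are uniformly bounded.
\end{itemize}
Then there is a constant $C$ such that, for all $n$ and all $m\ge2$,
\begin{equation}\label{eq:rate}
\bE\Bigl(1\wedge\sup_{t\le T}\norm{\Lambda_t^{n,m}-\lambda_t}_{-s}\Bigr)\le
C\bigl(\norm{\Lambda_0^{n,m}-\lambda_0}_{-s}+\Delta_{n,m}+\gamma_{n,m}\bigr)\,.
\end{equation}
\item For every $\ell$, there are $\kappa>0$ and two families of models that satisfy the hypotheses of part 1, with $\Lambda_0^{n,m}=\lambda_0$ and $\Delta_{n,m}=O(1/n)$, such that, for all large $n$ and $m$, at least one of the two models satisfies
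\[
\bE\bigl(1\wedge\norm{\Lambda_T^{n,m}-\lambda_T}_{-s}\bigr)\ge\kappa\,\gamma_{n,m}\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $Kf(u)=\phi(u)\bE\sum_{j\le J}f(\Xi_ju)$, where the $\Xi_j$ are random nonnegative diagonal matrices that add up to the identity and $\bE J<\infty$. Then the conditions on $K$ in $(R_\omega)$ and $(R_s)$ follow from those on $\phi$. This covers the uniform fission of Remark 2.2 in \cite{PS17}, which contributes $O(1/n)$ to $\Delta_{n,m}$ and meets the condition on $K^{n,m}V$ in (ii) when $\theta<\ell$. The local conditions admit fission rates proportional to the group size. They also admit per capita death rates proportional to the group size, which are used, e.g., by Ispolatov, Simon and Doebeli \cite{ISD26}. We have not tried to optimise the exponent in \eqref{eq:initmom}.
\end{remark}

The last theorem identifies the leading term of the error. Let $s\ge3$ and $s>\ell/2$, so that $\gamma_{n,m}=n^{-1}+m^{-1/2}$. Given $T$ and $f$ with $\norm f_s<\infty$, let $(f_t,\,t\le T)$ be the solution, constructed in Section \ref{sec:clt}, of
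\begin{equation}\label{eq:dual}
\partial_tf_t+(F+c_t)\cdot\nabla f_t+H_tf_t=0,\qquad f_T=f\,,
\end{equation}
where $H_tf=B_tf+R_t^{-1}(g-c_t)\cdot\pr{\nabla f}{\lambda_t}-\pr{\epsilon f}{\lambda_t}$.

\begin{theorem}\label{th:clt}
With $s$ as above, assume $(R_s)$, \eqref{eq:initmom} and both parts of {\rm(A4)}. Let the five rates of the model be restrictions of fixed continuous functions $\beta_k,\delta_k,\mu_k,\phi,\epsilon$. Suppose that $\phi\,\bE_uJ^3\le C_0w^p$, that $\Delta_{n,m}=O(1/n)$ and that $\norm{\Lambda^{n,m}_0-\lambda_0}_{-s}=O(\gamma_{n,m})$. Suppose also that, whenever $\norm y_s<\infty$,
\[
n(K^{n,m}y-Ky)\to K'y,\qquad \phi(u)\,\bE_u\Bigl(\sum_{j\le J}y(v_j)-y(u)\Bigr)^2\to\Gamma y(u)
\]
uniformly on bounded sets, with continuous limits. If $1/(n\gamma_{n,m})\to\alpha\in[0,1]$, then
\[
\gamma_{n,m}^{-1}\bigl(\pr f{\Lambda^{n,m}_T-\lambda_T}-\pr{f_0}{\Lambda^{n,m}_0-\lambda_0}\bigr)
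\]
converges in distribution to the normal law with mean $\alpha b$ and variance $(1-\alpha)^2\varsigma^2$, where
\begin{align*}
b&=\int_0^T\Bigl\langle\frac12\sum_k\bigl(u_k(\beta_k+\delta_k+\mu_k)+c_{t,k}\bigr)\partial_{u_k}^2f_t+K'f_t\,,\lambda_t\Bigr\rangle\,dt\,,\\
\varsigma^2&=\int_0^T\pr{\Gamma f_t+R_t\,\epsilon f_t^2}{\lambda_t}\,dt\,.
\end{align*}
\end{theorem}

\section{Proof of Theorem \ref{th:lln}}

In the proofs we write $\Lambda$, $\gamma$, $\Delta$ for $\Lambda^{n,m}$, $\gamma_{n,m}$, $\Delta_{n,m}$, and a tilde replaces the superscript $n,m$ on the coefficients. Constants $C$ do not depend on $n$ or $m$. With $0/0=0$, let
\begin{gather*}
\tilde R_t=\Lambda_t(\U),\qquad\tilde c_t=\pr{\tilde g}{\Lambda_t}/\tilde R_t,\\
\tilde B_tf=\tilde Kf-(\tilde\phi+\tilde R_t\tilde\epsilon)f,\qquad S_t=\Lambda_t(\abs u=1/n)\,.
\end{gather*}
By (A1) and (A2), the measure $\varphi(u,\cdot)$ is carried by $\{v:v\le u\}$, and
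\[
0\le g_k\le Cu_k,\quad -Cu_kw^p\le F_k\le Cu_k,\quad\phi\le K1\le Cw^p,\quad\epsilon\le Cw^p .
\]
Two nondecreasing functions of $\abs u$ are nonnegatively correlated under $\Lambda_t/\tilde R_t$. Hence, for nondecreasing $W\ge0$,
\begin{equation}\label{eq:cheb}
\abs{\tilde c_t}\,\pr{W(\abs u)}{\Lambda_t}\le C_0\pr{\abs uW(\abs u)}{\Lambda_t}\,.
\end{equation}
Let $\nabla_k^\pm f(u)=n(f(u\pm e_k/n)-f(u))$, let $\vartheta_t=1/(m\tilde R_t)$, and let
\[
\mathcal D_tf=\sum_k\Bigl((u_k\tilde\beta_k+\tilde c_{t,k})\nabla_k^+f+u_k(\tilde\delta_k+\tilde\mu_k)\nabla_k^-f-\vartheta_t\tilde g_k(\nabla_k^+f+\nabla_k^-f)\Bigr).
\]

\begin{lemma}\label{le:mart}
There is a process $\sigma$ with $0\le\sigma_t\le CS_t$ such that, for every $f_t(u)$ that is continuously differentiable in $t$,
\begin{multline}\label{eq:mart}
M_t(f)=\pr{f_t}{\Lambda_t}-\pr{f_0}{\Lambda_0}\\
-\int_0^t\bigl(\pr{\partial_rf_r+\mathcal D_rf_r+\tilde B_rf_r}{\Lambda_r}-f_r(0)\sigma_r\bigr)\,dr
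\end{multline}
is a locally square integrable martingale. If $\abs{f_t}\le L_0w^{q_0}$ and $\abs{\nabla f_t}\le L_1w^{q_0}$, where $q_0\ge0$, then
\begin{equation}\label{eq:qv}
\frac d{dt}\langle M(f)\rangle_t\le\frac Cm\Bigl(L_0^2+\frac{L_1^2}n\Bigr)(1+\tilde R_t)\pr{w^{2q_0+p+1}}{\Lambda_t}\,.
\end{equation}
If $\abs{D^2f}\le L_2w$, then
\begin{equation}\label{eq:taylor}
\abs{\pr{\mathcal D_tf-(\tilde F+\tilde c_t)\cdot\nabla f}{\Lambda_t}}\le\frac{CL_2}n\,\pr{w^{p+2}}{\Lambda_t}\,.
\end{equation}
For $f\in\mathbb C^2_c(\U)$, the powers of $w$ in \eqref{eq:qv} and \eqref{eq:taylor} can be replaced by $w^p$, with $C$ depending on $f$.
\end{lemma}

\begin{proof}
Apply Dynkin's formula, localised by the number of individuals. A migration of type $k$ from a given group at $u$ to another given group at $v$ has rate $n\tilde g_k(u)/(m\tilde R_t)$. It changes $\pr f{\Lambda_t}$ by $(\nabla_k^-f(u)+\nabla_k^+f(v))/(nm)$. Summing over all ordered pairs of groups and subtracting the diagonal gives the migration terms in $\mathcal D_t$. This count leaves an emptied group at the origin. The term $f_r(0)\sigma_r$ removes it, $m\sigma_r$ being the rate at which groups are emptied. The other terms are immediate.

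A group gains or loses a member at a rate of at most $n(Cw^{p+1}+\abs{\tilde c_t})$, and the resulting jump is at most $CL_1w^{q_0}/(nm)$. A fission causes a jump of at most $2JL_0w^{q_0}/m$. An extinction or a removal causes one of at most $L_0w^{q_0}/m$. With (A1) and \eqref{eq:cheb}, this gives \eqref{eq:qv}. Taylor's formula gives \eqref{eq:taylor}. If $f$ has compact support, gains and losses matter only on a bounded set, and $\abs{\tilde c_t}\tilde R_t\le C\pr w{\Lambda_t}$.
\end{proof}

\begin{remark}
The recursions (2.2) of \cite{PS17} also cancel migrations between distinct groups of equal composition. This replaces $\vartheta_t$ by $\Lambda_t(\{u\})/\tilde R_t$. The proofs of Theorems \ref{th:lln} and \ref{th:rate} use only that $0\le\vartheta_t\le1$, so they apply to either convention.
\end{remark}

\begin{lemma}\label{le:moments}
Let $V_A(u)=\abs u^{p+1}/(A+\abs u)$. There is a constant $C_1$, depending only on $C_0$ and $p$, such that
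\[
e^{-C_1qt}\pr{1+\abs u^q}{\Lambda_t}\quad\text{and}\quad e^{-C_1t}\pr{V_A}{\Lambda_t}
\]
are supermartingales for all $q\in[p,n]$ and all $A>0$. Suppose that the $\Lambda_0$ are carried by $\{\abs u\le A_0\}$, where $A_0\ge1$, and let $A_T=2A_0e^{C_1T}$. Then, for each $j\ge0$,
\begin{equation}\label{eq:tail}
\bE\pr{\abs u^j\ind{\abs u>A_T}}{\Lambda_t}\le C2^{-n},\qquad t\le T,\quad n\ge j\vee p\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=\abs u$. Let $V$ be a nonnegative nondecreasing function of $x$ with $n(V(x+1/n)-V(x))\le W(x)$ for $x\ge1/n$, where $W$ is nondecreasing. Losses of members and extinctions do not increase $\pr V{\Lambda_t}$. By \eqref{eq:cheb}, births and arrivals contribute at most $2C_0\pr{xW}{\Lambda_t}$ to its drift.

For $V=1+x^q$ with $q\le n$, take $W=eq(x\vee1)^{q-1}$, so that $xW\le eqV$. For $V=V_A$, take $W=(p+1)2^px^p/(A+x)$, so that $xW=(p+1)2^pV$. The functions $x^q$ and $V_A$ are superadditive, because their ratios to $x$ are nondecreasing. Therefore fission contributes at most $\pr{\tilde K1}{\Lambda_t}\le 2^pC_0\pr{1+x^q}{\Lambda_t}$ in the first case and at most $0$ in the second. A nonnegative local supermartingale is a supermartingale, which proves the first claim. With $q=n$, the left side of \eqref{eq:tail} is at most $A_T^{j-n}e^{C_1nT}(1+A_0^n)\tilde R_0$.
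\end{proof}

The next lemma shows that immigration makes groups of size one short-lived.

\begin{lemma}\label{le:single}
For $n\ge p$, $a\ge2/n$ and every stopping time $\tau\le T$,
\[
n\,\bE\int_0^\tau\abs{\tilde c_t}S_t\,dt\le S_0+C\,\bE\int_0^\tau\pr{\chi_a+\tilde K\chi_a}{\Lambda_t}\,dt\le C\,.
\]
\end{lemma}

\begin{proof}
For $f=\ind{\abs u=1/n}$, we have on $\U_n$ that $\nabla_k^+f=-nf$ and, where $u_k>0$, that $\nabla_k^-f=n\ind{\abs u=2/n}-nf$. Hence $\mathcal D_tf+\tilde B_tf\le-n\abs{\tilde c_t}f+C\chi_a+\tilde K\chi_a$. Localise \eqref{eq:mart}, take expectations and use monotone convergence. The last bound follows from Lemma \ref{le:moments}.
\end{proof}

We prove part 1. By (A3), $\sup_{n,m}\pr{V_A}{\Lambda_0}\to0$ as $A\to\infty$. Also, $2V_A\ge\abs u^p$ for $\abs u\ge A$. Lemma \ref{le:moments} and the maximal inequality for supermartingales therefore show that $(\Lambda_t,\,t\le T)$ stays in a compact subset of $\M_p$ with probability arbitrarily close to one. For $f\in\mathbb C_c^2(\U)$, the integrand in \eqref{eq:mart} is bounded by $C(1+\tilde R_r)\pr{w^p}{\Lambda_r}$. By Lemma \ref{le:mart} and the Lenglart--Rebolledo inequality, $\sup_{t\le T}\abs{M_t(f)}\to0$ in probability. Thus $\pr f\Lambda$ is $C$--tight, and so is $\int_0^\cdot\sigma_r\,dr$.

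By Jakubowski \cite{Jak86}, compact containment implies tightness provided that the images under a separating family of continuous functions, closed under addition, are tight. Hence $\Lambda$ is tight. Its limit points are continuous, because countably many $f$ separate the points of $\M_p$.

Let $(\lambda,\Sigma)$ be a limit point of $(\Lambda,\int_0^\cdot\sigma_r\,dr)$. By Skorohod's theorem, we may assume that the convergence is almost sure and locally uniform. The map $\nu\mapsto\pr g\nu\cdot\pr{\nabla f}\nu/\nu(\U)$ is continuous on $\M_p$, including at $\nu=0$. The coefficients in \eqref{eq:mart} converge locally uniformly, and the functions integrated against $\Lambda_r$ are $O(w^p)$. Therefore
\begin{equation}\label{eq:sink}
\pr f{\lambda_t}=\pr f{\lambda_0}+\int_0^t\pr{(F+c_r)\cdot\nabla f+B_rf}{\lambda_r}\,dr-f(0)\Sigma_t\,.
\end{equation}
By approximation, this holds almost surely for all $f\in\mathbb C^1_c(\U)$ at once. It extends in the usual way to compactly supported $\mathbb C^1$ functions of $(t,u)$. Since $S_t\le\pr{\chi_a}{\Lambda_t}$ for $a\ge1/n$,
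\begin{equation}\label{eq:Sigma}
0\le d\Sigma_t\le C\lambda_t(\{0\})\,dt\,.
\end{equation}
Take $f=\chi_A$ and let $A\to\infty$, noting that $\abs{F\cdot\nabla\chi_A}\le Cw^p\ind{\abs u\ge A}$. This gives \eqref{eq:sink} for $f=1$. Since $K1\ge\phi$, we get $\dot R_t\ge-(\pr\epsilon{\lambda_t}+C)R_t$. Hence $R_t>0$, and $\tilde c\to c$ locally uniformly. It remains to show that $\Sigma=0$.

Assume (A4)(b), and take $f=\chi_a$ with $a\to0$. We have $c_r\cdot\nabla\chi_a\le0$, $\abs{F\cdot\nabla\chi_a}\le C\ind{a\le\abs u\le2a}$ and $K\chi_a(u)\to\varphi(u,\{0\})\le C\ind{u=0}$. Dominated convergence yields $\lambda_t(\{0\})\le C\int_0^t\lambda_r(\{0\})\,dr$. So $\lambda_t(\{0\})=0$, and $\Sigma=0$ by \eqref{eq:Sigma}.

Assume (A4)(a), and fix the path and $T$. Choose $a>0$ and $A\ge1$ with $\pr{(1-\chi_a)\chi_A}{\lambda_0}>0$. Choose $C'$ so that $\sum_k(F_k+c_{t,k})\le C'\abs u$ for $\abs u\ge1$ and $t\le T$. Then choose $C''$ so that this sum is at least $-C''\abs u$ for $\abs u\le2Ae^{C'T}$. The function
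\[
f_t=(1-\chi_{a\exp(-C''t)})\,\chi_{A\exp(C't)}
\]
vanishes at the origin and satisfies $\partial_tf_t+(F+c_t)\cdot\nabla f_t\ge0$. By \eqref{eq:sink}, $\pr{f_t}{\lambda_t}$ decays at most exponentially. Thus $\lambda_t(\U\setminus\{0\})>0$, and so $c_t\ne0$. Lemma \ref{le:single} gives $\int_0^T\abs{c_t}\,d\Sigma_t=0$, whence $\Sigma=0$. This proves part 1.

For the other two parts we need the equation along characteristics. Let $F$ be Lipschitz. Denote by $\psi_{r,t}(u)$ the position at time $t$ of the trajectory of $\dot x=F(x)+c_t$ that is at $u$ at time $r$. For $r\le t$, this map sends $\U$ into $\U$, because $c_{t,k}\ge0$ and $F_k=0$ where $u_k=0$. On bounded time intervals the maps $\psi_{r,t}$ are uniformly Lipschitz and $w\circ\psi_{r,t}\le Cw$.

\begin{lemma}\label{le:mild}
Let $F$ be Lipschitz, let $\phi$ and $\epsilon$ be bounded, and let $Kw\le Cw$. Then every solution satisfies, for continuous $f=O(w)$,
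\begin{equation}\label{eq:mild}
\pr f{\lambda_t}=\pr{f\circ\psi_{0,t}}{\lambda_0}+\int_0^t\pr{B_r(f\circ\psi_{r,t})}{\lambda_r}\,dr\,.
\end{equation}
\end{lemma}

\begin{proof}
Extend $F$ to a Lipschitz function on $\R^\ell$. Let $F^h$ be its mollification at scale $h$, and let $\psi^h$ be the flow of $F^h+c_t$. For $f\in\mathbb C_c^1(\R^\ell)$, use the test function $f\circ\psi^h_{r,t}$ in \eqref{eq:limit}. Its time derivative cancels the transport term up to $(F-F^h)\cdot\nabla(f\circ\psi^h_{r,t})=O(h)$. Let $h\to0$, and pass to general $f$ by dominated convergence.
\end{proof}

We prove part 2. By part 1, only uniqueness is needed. Assume $(R_\omega)$, and let $\lambda$ and $\lambda'$ be solutions on $[0,T]$. Put
\[
D_t=\int_0^t\abs{c_r-c'_r}\,dr,\qquad d_t=\sup_{\norm f_\omega\le1}\abs{\pr f{\lambda_t-\lambda'_t}}\,.
\]
Gronwall's inequality gives $\abs{\psi_{r,t}-\psi'_{r,t}}\le CD_t$. Writing $f_r=f\circ\psi_{r,t}$ and $f'_r=f\circ\psi'_{r,t}$, we obtain from \eqref{eq:mild} that
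\begin{multline*}
\pr f{\lambda_t-\lambda'_t}=\pr{f_0-f'_0}{\lambda_0}+\int_0^t\pr{B'_r(f_r-f'_r)}{\lambda'_r}\,dr\\
+\int_0^t\bigl(\pr{B_rf_r}{\lambda_r-\lambda'_r}-(R_r-R'_r)\pr{\epsilon f_r}{\lambda'_r}\bigr)\,dr\,.
\end{multline*}
By concavity, $\omega(Cx)\le C\omega(x)$ for $C\ge1$. Hence $\norm{B_rf_r}_\omega\le C\norm f_\omega$, and
\begin{equation}\label{eq:diff}
\abs{\pr f{\lambda_t-\lambda'_t}}\le C\sup_{r\le t}\sup_{\U}\frac{\abs{f_r-f'_r}}w+C\norm f_\omega\int_0^td_r\,dr\,.
\end{equation}

We apply \eqref{eq:diff} twice. If $\norm f_\omega\le1$, its first term is at most $C\omega(D_t)$, so $d_t\le C\omega(D_t)$ by Gronwall's inequality. The functions $1$ and $g_k$ are Lipschitz. They therefore have finite $\norm\cdot_\omega$--norms, and for them the first term is at most $CD_t$. As $R$ and $R'$ are bounded away from zero,
\[
\dot D_t=\abs{c_t-c'_t}\le C\int_0^t\dot D_r\,dr+C\int_0^t\omega(D_r)\,dr\,.
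\]
Gronwall's inequality now gives $\dot D_t\le C\int_0^t\omega(D_r)\,dr$. Let $\dot Y_t$ denote this right side, with $Y_0=0$. Then $D\le Y$ and $\ddot Y\le C\omega(Y)$. Multiplying by $\dot Y$ and integrating yields $\dot Y^2\le2CY\omega(Y)$. If $Y_T>0$, it follows that
\[
\int_0^{Y_T}\frac{dx}{\sqrt{x\omega(x)}}\le\sqrt{2C}\,T\,,
\]
contrary to \eqref{eq:osgood}. So $D=0$ and $d=0$.

Under $(R_\ast)$ the two flows coincide. The same identity, with $d_t$ defined as the supremum over continuous $f$ with $\abs f\le w$, gives $d_t\le C\int_0^td_r\,dr$, so $d=0$. Finally, let the condition hold locally. By \eqref{eq:tail}, limit points are carried by $\{\abs u\le A_T\}$ up to time $T$. Two solutions carried by $\{\abs u\le A\}$ both solve the equation with coefficients multiplied by $\chi_A$, so they coincide. This proves part 2.

We prove part 3. Multiplying $\omega$ by a constant, we may assume that $\omega(1)\le1$. There is no fission, and the rates do not depend on $n$ or $m$. Take smooth nonnegative $\beta,\delta,\mu$ with compact supports in $(0,\infty)$ such that $\beta=\mu$, $u\delta(u)=3/2$ on $[1,6]$, $u\mu(u)=1$ on $[1,3]$, and $u\mu(u)=2$ on $[4,6]$. Let
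\[
\epsilon(u)=2+\sgn(u-2)\,\omega(\abs{u-2})\ \text{ on }[1,3],\qquad\epsilon=2\ \text{ on }[4,\infty),
\]
and extend $\epsilon$ continuously so that it is constant on $[0,1]$ and affine on $[3,4]$. Then $1\le\epsilon\le3$, and $(R_\omega)$ holds.

For $0<\abs\eta<1/2$, consider any solution that starts with masses $1/2$ at $2+\eta$ and at $5+\eta$. By \eqref{eq:mild}, it is carried by the two characteristics through these points. While these lie in $[1,3]$ and $[4,6]$, they have the same velocity. Write them as $2+z_t$ and $5+z_t$, and write their masses as $R_t(1-\pi_t)$ and $R_t\pi_t$. Then $c_t=1+\pi_t$ and
\[
\dot z_t=\pi_t-\tfrac12,\qquad\dot\pi_t=R_t\pi_t(1-\pi_t)\sgn(z_t)\,\omega(\abs{z_t}),\qquad-3R_t^2\le\dot R_t\le0\,.
\]
For $t\le1$, these relations give $\abs{z_t}<1$, $1/4\le R_t\le1$ and $1/4\le\pi_t\le3/4$. In particular they remain valid up to time $1$, and $R_t\pi_t(1-\pi_t)\ge1/25$.

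Since $\dot z_0=0$, the function $x_t=\abs{z_t}-\abs\eta$ is strictly increasing, and $\ddot x\ge\omega(x)/25$. By concavity, $25\dot x^2\ge2\int_0^x\omega\ge x\omega(x)$. Therefore
\[
\int_0^{x_1}\frac{dx}{\sqrt{x\omega(x)}}\ge\frac15\,.
\]
The integral converges at $0$, so $x_1\ge\kappa$ for some $\kappa>0$ that does not depend on $\eta$. Let $f$ be continuous and of compact support, equal to $u-2$ on $[1,3]$ and to $u-5$ on $[4,6]$. We have shown that $\sgn(\eta)\pr f{\lambda_1}=R_1\abs{z_1}\ge\kappa/4$.

Start the Markov process with $\lfloor m/2\rfloor$ groups of each of the sizes $\lfloor n(2+\eta)\rfloor$ and $\lfloor n(5+\eta)\rfloor$. For fixed $\eta$, part 1 gives
\[
\bP\bigl(\sgn(\eta)\pr f{\Lambda_1}>\kappa/5\bigr)\to1\,.
\]
This remains true if $\eta$ tends to zero sufficiently slowly along the sequence of pairs $(n,m)$, with alternating signs. The initial states then converge to the measure with masses $1/2$ at $2$ and at $5$, and (A1)--(A4) hold. However, $\pr f{\Lambda_1}$ does not converge in distribution. By part 1, the even and the odd subsequences produce different solutions. This proves part 3.

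\section{Proof of Theorem \ref{th:rate}}\label{sec:rate}

We prove part 1. The left side of \eqref{eq:rate} is at most one, so we may assume that $n$ is large and $\Delta$ is small. By Lemma \ref{le:moments}, Theorem \ref{th:lln} and Fatou's lemma,
\begin{equation}\label{eq:mom}
\bE\pr{w^{\ell+p+4}}{\Lambda_t}+\pr{w^{\ell+p+4}}{\lambda_t}\le C,\qquad t\le T\,.
\end{equation}
If $(R_s)$ holds only locally, we multiply $F,g,\phi,\epsilon,K$ by $\chi_{A_T}$ and keep the notation. This does not affect $\lambda$ or $c$ on $[0,T]$. In both cases $(R_s)$ now holds globally. The five differences in the definition of $\Delta$ are bounded on $\U_n$ by
\[
\mathcal E=\Delta w+Cw^{p+1}\ind{\abs u>A_T}\,,
\]
where the second term is omitted in the global case. By \eqref{eq:tail} and \eqref{eq:mom},
\begin{equation}\label{eq:E}
\bE\pr{w\mathcal E}{\Lambda_t}\le C(\Delta+2^{-n})\,.
\end{equation}

Let $\nu_t=\Lambda_t-\lambda_t$ and $d_t=\norm{\nu_t}_{-s}$. Let $\tau=T\wedge\inf\{t:d_t>\eta\}$, where $\eta\in(0,1)$ is a small constant. Then
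\begin{equation}\label{eq:stop}
1\wedge\sup_{t\le T}d_t\le\eta^{-1}\sup_{t\le\tau}d_t\,.
\end{equation}
The functions $1$, $w$ and $g_k$ have finite $\norm\cdot_s$--norms, and
\begin{equation}\label{eq:cdiff}
\tilde R_t(\tilde c_t-c_t)=\pr{g-c_t}{\nu_t}+\pr{\tilde g-g}{\Lambda_t}\,.
\end{equation}
Hence, if $\eta$ is small enough, then for $t<\tau$
\begin{equation}\label{eq:before}
\begin{gathered}
\pr w{\Lambda_t}\le C,\qquad\tilde R_t\ge1/C,\qquad\abs{\tilde R_t-R_t}\le d_t,\\
\abs{\tilde c_t-c_t}\le C(d_t+\pr{\mathcal E}{\Lambda_t})\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{le:S}
We have $\bE\int_0^\tau S_t\,dt\le Cn^{-\theta}$. Under {\rm(i)}, we also have $\abs{\tilde c_t}\ge1/C$ for $t<\tau$.
\end{lemma}

\begin{proof}
Assume (i). In both the global and the local case, $\abs{\tilde g}\ge\abs g-\Delta w$, where $\abs g=\sum_kg_k$. Thus $\abs{\tilde c_t}\tilde R_t\ge\abs{c_t}R_t-C(\eta+\Delta)$ for $t<\tau$. This is bounded away from zero when $\eta$ and $\Delta$ are small, and Lemma \ref{le:single} applies.

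Assume (ii). A group loses a member at a rate of at most $Cn\abs uw^p$, and this increases $V$ by at most $C\abs u^{-\theta-1}/n$. Gains, extinctions and removals do not increase $\pr V{\Lambda_t}$. Since $w^pV+\tilde KV\le C(V+w^p)$, the drift of $\pr V{\Lambda_t}$ is at most $C\pr{V+w^p}{\Lambda_t}$. Localisation and Gronwall's inequality give $\bE\pr V{\Lambda_t}\le C$. Finally, $S_t\le n^{-\theta}\pr V{\Lambda_t}$.
\end{proof}

Next we construct the test functions. Let $\rho$ be an even real Schwartz function whose Fourier transform satisfies $\ind{\abs\xi\le1}\le\hat\rho\le\ind{\abs\xi\le2}$. Let $\rho_h=h^{-\ell}\rho(\cdot/h)$, and take
\[
h=\max(n^{-1/2},m^{-1/\ell})\,,\qquad\text{so that } h^s\le C\gamma\,.
\]
Higher-order reflection in the coordinate hyperplanes extends $F$, and any $f$ with $\norm f_s\le1$, to $\R^\ell$. The bounds on their derivatives change only by constant factors. Let $F^h=\rho_h*F$ if $s=1$, and let $F^h=F$ if $s\ge2$. Then $\abs{F-F^h}\le C\gamma$.

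In this section $\psi_{r,t}$ denotes the flow of $F^h+c_t$ on $\R^\ell$, for $r,t\in[0,T]$ in either order. By the variational equations, its derivatives of orders $1,\dots,s$ are bounded, and $w/C\le w\circ\psi_{r,t}\le Cw$. If $s=1$, then $\abs{D^2F^h}\le C/h$, so that $\abs{D^2\psi_{r,t}}\le C/h$.

Let $q_0=(\ell+3)/2$ and $\varpi(u)=(1+u\cdot u)^{q_0/2}$. Given $t\le T$ and $f$ with $\norm f_s\le1$, define
\[
y=\frac{f\circ\psi_{0,t}}{\varpi}\,,\qquad f_r=\bigl(\varpi\,(\rho_h*y)\bigr)\circ\psi_{r,0}\,,\quad r\le T\,.
\]
For $j\le s$ we have $\abs{D^jy}\le Cw^{1-q_0}$, and the right side is square integrable. Hence
\begin{equation}\label{eq:Hs}
\int_{\R^\ell}(1+\abs\xi)^{2s}\abs{\hat y(\xi)}^2\,d\xi\le C\,.
\end{equation}
Since $w(u-hz)^{-1}\le w(z)/w(u)$ and $\rho$ decays rapidly, $\rho_h*y$ obeys the same pointwise bounds as $y$, and its derivatives of order $s+1$ are at most $Cw^{1-q_0}/h$. The moments of $\rho$ of positive order vanish, so Taylor's formula gives $\abs{y-\rho_h*y}\le Ch^sw^{1-q_0}$. Consequently, using $1/h\le\sqrt n\le n\gamma$ when $s=1$,
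\begin{equation}\label{eq:test}
\begin{gathered}
\partial_rf_r+(F^h+c_r)\cdot\nabla f_r=0,\qquad\abs{f_t-f}\le C\gamma w,\\
\norm{f_r}_s\le C,\qquad\abs{D^2f_r}\le Cn\gamma w\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{le:Z}
There is a random variable $Z$ with $\bE Z^2\le C\varrho_m^2$ such that, for all $t\le\tau$ and all $f$ with $\norm f_s\le1$, the family $(f_r)$ just constructed satisfies $\abs{M_t(f_\cdot)}\le CZ$.
\end{lemma}

\begin{proof}
Let $M^\xi$ be the complex local martingale \eqref{eq:mart} for the functions $(\varpi e^{\mathrm i\xi\cdot u})\circ\psi_{r,0}$. It depends neither on $f$ nor on $t$. Formula \eqref{eq:mart} is linear in the test function, and on each path it involves only finitely many points $u$. Fourier inversion therefore gives, path by path,
\[
M_t(f_\cdot)=(2\pi)^{-\ell}\int\hat y(\xi)\hat\rho(h\xi)M^\xi_t\,d\xi\,.
\]
By \eqref{eq:Hs} and the Cauchy--Schwarz inequality, $\abs{M_t(f_\cdot)}\le CZ$, where
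\[
Z^2=\int_{\abs\xi\le2/h}(1+\abs\xi)^{-2s}\sup_{r\le\tau}\abs{M^\xi_r}^2\,d\xi\,.
\]
Apply \eqref{eq:qv} with $L_0=C$ and $L_1=C(1+\abs\xi)\le C\sqrt n$, noting that $2q_0+p+1=\ell+p+4$. By \eqref{eq:mom}, \eqref{eq:before} and Doob's inequality, $\bE\sup_{r\le\tau}\abs{M_r^\xi}^2\le C/m$. Since $1/h\le m^{1/\ell}$,
\[
\bE Z^2\le\frac Cm\int_{\abs\xi\le2m^{1/\ell}}(1+\abs\xi)^{-2s}\,d\xi\le C\varrho_m^2\,.\qedhere
\]
\end{proof}

By \eqref{eq:mom} and a cutoff, $(f_r)$ may be used as a test function in \eqref{eq:limit}. Subtracting the result from \eqref{eq:mart} and using the first relation in \eqref{eq:test} gives
\begin{align*}
\pr{f_t}{\nu_t}={}&\pr{f_0}{\nu_0}+M_t(f_\cdot)+\int_0^t\pr{B_rf_r+(F-F^h)\cdot\nabla f_r}{\nu_r}\,dr\\
&+\int_0^t\pr{(\tilde F-F+\tilde c_r-c_r)\cdot\nabla f_r+(\tilde B_r-B_r)f_r}{\Lambda_r}\,dr\\
&+\int_0^t\bigl(\pr{\mathcal D_rf_r-(\tilde F+\tilde c_r)\cdot\nabla f_r}{\Lambda_r}-f_r(0)\sigma_r\bigr)\,dr\,.
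\end{align*}
Let $r<\tau$. Since $\norm{B_rf_r}_s\le C$, the first integrand is at most $C(d_r+\gamma)$ in absolute value. By \eqref{eq:before}, the second is at most $C(d_r+\pr{w\mathcal E}{\Lambda_r})$. By \eqref{eq:taylor} and \eqref{eq:test}, the third is at most $C(\gamma\pr{w^{p+2}}{\Lambda_r}+S_r)$. In addition, $\abs{\pr{f-f_t}{\nu_t}}\le C\gamma(1+\pr w{\Lambda_\tau})$ for $t\le\tau$. Taking the supremum over $f$ and applying Gronwall's inequality on each path, we obtain
\begin{multline*}
\sup_{t\le\tau}d_t\le C\Bigl(d_0+Z+\gamma(1+\pr w{\Lambda_\tau})\\
+\int_0^\tau\bigl(\pr{w\mathcal E+\gamma w^{p+2}}{\Lambda_r}+S_r\bigr)\,dr\Bigr).
\end{multline*}
By Lemma \ref{le:moments} and optional stopping, $\bE\pr w{\Lambda_\tau}\le C$. Now \eqref{eq:rate} follows from \eqref{eq:mom}, \eqref{eq:E}, \eqref{eq:stop} and Lemmas \ref{le:S} and \ref{le:Z}. This proves part 1.

We prove part 2. Both models start with $m$ groups at $\mathbf 1=(1,\dots,1)$. The letter $\kappa$ denotes positive constants that do not depend on $n$ or $m$.

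In the first model, $\beta_1=\delta_1=1$ and all other rates vanish. Then $\lambda_t=\lambda_0$, $\Delta=0$, and (ii) holds. The number $nu_1(T)$ of individuals of type $1$ in a given group is a sum of $n$ independent copies of a variable with mean $1$ and variance $2T$. By the central limit theorem, $\bP(1\le\sqrt n(u_1(T)-1)\le2)\ge\kappa$ for large $n$. Take $f=\abs{u_1-1}\wedge1$ if $s=1$, and $f=\sin^2(u_1-1)$ if $s\ge2$. Then $\pr f{\lambda_T}=0$, $0\le\pr f{\Lambda_T}\le1$ and $\bE\pr f{\Lambda_T}\ge\kappa n^{-\theta}$. This proves the claim when $n^{-\theta}\ge\varrho_m$.

The second model has fission only, and $n\ge10$. The rate $\phi$ is smooth, is supported in $[0.9,1.1]^\ell$, and has $\phi(\mathbf1)=1$. A group at $u$ splits into $v$ and $u-v$, where $v_k=\lfloor nU_ku_k\rfloor/n$ and $U$ is uniform on $Q=[1/4,1/3]^\ell$. Conditions $(R_s)$ and (ii) hold, and $\Delta=O(1/n)$. The initial groups split independently, and their fragments do not split again. It remains to show that $\bE(1\wedge d_T)\ge\kappa\varrho_m$ when $\varrho_m>n^{-\theta}$.

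If $\ell<2s$, take $f=1$. The variable $m(\tilde R_T-1)$ is binomial with parameters $m$ and $1-e^{-T}$, and the central limit theorem gives the claim.

Let $\ell\ge2s$. For large $m$ we have $n^{-s/2}\le n^{-\theta}<\varrho_m\le m^{-s/(2\ell)}$, so $n\ge m^{1/\ell}$. Let $G$ and $N$ be as in Lemma \ref{le:G} of the appendix, now with $h=Lm^{-1/\ell}$, where $L\ge1$ is chosen below. For fixed $L$, we have $N\to\infty$, and $N/\sqrt m$ is of the exact order $\varrho_m$.

Let $Q'$ be the cube concentric with $Q$ and of half its side, and let $x\in Q'$. The convolution $G*\Lambda_T(x)$ is the average of $m$ independent copies of
\[
Y=I\,G(x-v)+I\,G(x-\mathbf1+v)+(1-I)\,G(x-\mathbf1)\,.
\]
Here $v_k=\lfloor nU_k\rfloor/n$, and $I$ is an independent Bernoulli variable with mean $1-e^{-T}$. By the decay of $G$, the last two terms are bounded by $C$. The variable $v$ gives mass $12^\ell n^{-\ell}$ to every lattice point within a fixed distance of $x$. By \eqref{eq:G1} and \eqref{eq:G2}, $\bE G(x-v)^2\ge N^2-C$. Moreover, the variance of $I\,G(x-v)$ is at least $e^{-T}(1-e^{-T})\bE G(x-v)^2$. Thus, for large $m$, the standard deviation $\varsigma_Y$ of $Y$ satisfies $\varsigma_Y\ge\kappa_0N$, while $\abs Y\le CL^{-\ell/2}\sqrt m\,N$. The constants $\kappa_0$ and $C$ do not depend on $L$ or $x$.

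By the Berry--Esseen theorem, the probability that $G*\Lambda_T(x)$ lies in a given interval of length $\varsigma_Y/(2\sqrt m)$ is at most $1/4+CL^{-\ell/2}$. Fix $L$ so that this is at most $1/2$, and let $z=\kappa_0N/(4\sqrt m)$. Since $G*\lambda_T(x)$ is nonrandom, $\bP(\abs{G*\nu_T(x)}>z)\ge1/2$ for all $x\in Q'$. By \eqref{eq:G3}, for large $m$,
\[
1\wedge d_T\ge\kappa z\Leb\{x\in Q':\abs{G*\nu_T(x)}>z\}\,.
\]
The expectation of the right side is at least $\kappa z\Leb(Q')/2$, which is of order $\varrho_m$. This proves part 2.

\section{Proof of Theorem \ref{th:clt}}\label{sec:clt}

We keep $\nu$, $d$, $\tau$ and $\psi$ from Section \ref{sec:rate}; here $F^h=F$. The operators $H_t$ are uniformly bounded for $\norm\cdot_s$. Picard iteration in
\[
f_t=f\circ\psi_{t,T}+\int_t^T(H_rf_r)\circ\psi_{t,r}\,dr
\]
therefore produces a series whose $j$th term has norm at most $C^{j+1}/j!$. Its sum is the only solution with $\sup_t\norm{f_t}_s<\infty$. The functions $f_t(u)$ and $H_tf_t(u)$ are jointly continuous. By the bound on third derivatives, so are their first and second derivatives in $u$. Differentiating in $t$ gives \eqref{eq:dual}.

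By Theorem \ref{th:rate}, $\bP(\tau=T)\to1$ and $\gamma^{-1}\sup_{t\le T}d_t$ is bounded in probability. By Theorem \ref{th:lln}, $\sup_{t\le T}\norm{\nu_t}_{-1}\to0$ in probability. We shall use the following consequence. Suppose that $\abs{y_r^{n,m}}\le Cw^{p+2}$ and that, for each $r$, $y^{n,m}_r$ converges uniformly on bounded sets to a continuous function $y_r$. Then, for $t\le T$,
\begin{equation}\label{eq:conv}
\int_0^{t\wedge\tau}\pr{y_r^{n,m}}{\Lambda_r}\,dr\to\int_0^t\pr{y_r}{\lambda_r}\,dr\quad\text{in the mean.}
\end{equation}
Indeed, $\tilde R_r$ is bounded before $\tau$, and by \eqref{eq:mom} the set $\{\abs u>A\}$ contributes at most $C/A$ in expectation.

For $t<\tau$ we have $\vartheta_t\le C/m$. Expand $\mathcal D_tf_t$ to second order in \eqref{eq:mart} and subtract \eqref{eq:limit}. With \eqref{eq:dual} and \eqref{eq:cdiff}, this yields
\begin{multline}\label{eq:expansion}
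\pr{f_\tau}{\nu_\tau}-\pr{f_0}{\nu_0}=M_\tau(f_\cdot)+\frac1n\int_0^\tau\tilde b_t\,dt+\int_0^\tau\bigl(\mathcal Q_t-f_t(0)\sigma_t\bigr)\,dt\\
+O\Bigl(\Bigl(\frac1{n^2}+\frac1{nm}\Bigr)\int_0^\tau\pr{w^{p+2}}{\Lambda_t}\,dt\Bigr),
\end{multline}
where
\begin{align*}
\tilde b_t&=\Bigl\langle\frac12\sum_k\bigl(u_k(\beta_k+\delta_k+\mu_k)+\tilde c_{t,k}\bigr)\partial_{u_k}^2f_t+n(\tilde K-K)f_t\,,\Lambda_t\Bigr\rangle,\\
\mathcal Q_t&=\pr{g-c_t}{\nu_t}\cdot\Bigl(\frac{\pr{\nabla f_t}{\Lambda_t}}{\tilde R_t}-\frac{\pr{\nabla f_t}{\lambda_t}}{R_t}\Bigr)-\pr1{\nu_t}\pr{\epsilon f_t}{\nu_t}\,.
\end{align*}
Since $\abs{\mathcal Q_t}\le Cd_t\norm{\nu_t}_{-1}$, the integral of $\mathcal Q$ is $o(\gamma)$ in probability. So is the last term of \eqref{eq:expansion}, by \eqref{eq:mom}. We have $n\abs{(\tilde K-K)f_t}\le Cw$, and $\tilde c\to c$ uniformly in probability. Hence \eqref{eq:conv} gives $\int_0^\tau\tilde b_t\,dt\to b$ in probability.

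By Lemmas \ref{le:single} and \ref{le:S} and by \eqref{eq:conv}, for every $a>0$,
\[
\limsup_{n,m\to\infty}n\,\bE\int_0^\tau S_t\,dt\le C\pr{\chi_a}{\lambda_0}+C\int_0^T\pr{\chi_a+K\chi_a}{\lambda_t}\,dt\,.
\]
The right side tends to zero with $a$, by (A4)(b) and because $\lambda_t(\{0\})=0$. So the term with $\sigma$ in \eqref{eq:expansion} is $o(1/n)$ in probability.

It remains to treat the martingale $\sqrt m\,M_{t\wedge\tau}(f_\cdot)$. By the proof of Lemma \ref{le:mart}, births, deaths and migrations contribute at most $C\int_0^\tau(n^{-1}\pr{w^{p+3}}{\Lambda_r}+S_r)\,dr$ to its predictable quadratic variation. This tends to zero in the mean. By \eqref{eq:conv}, the contribution of fissions and extinctions converges in probability to $\int_0^t\pr{\Gamma f_r+R_r\epsilon f_r^2}{\lambda_r}\,dr$. By the assumption on $\bE_uJ^3$, the sum of the cubes of the absolute jumps has a compensator of at most $Cm^{-1/2}\int_0^\tau\pr{w^{p+4}}{\Lambda_r}\,dr$. Thus Lindeberg's condition holds.

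Under that condition, locally square integrable martingales whose predictable quadratic variations converge in probability to a continuous nonrandom function converge in distribution to the Gaussian martingale with that variance; see Theorem VIII.3.22 in Jacod and Shiryaev \cite{JS03}. Hence $\sqrt m\,M_\tau(f_\cdot)$ is asymptotically normal with mean $0$ and variance $\varsigma^2$. Dividing \eqref{eq:expansion} by $\gamma$ and noting that $1/(\sqrt m\,\gamma)\to1-\alpha$ completes the proof.

\appendix
\section{Appendix}

\begin{lemma}\label{le:G}
Let $0<h\le1$, and let $\rho$ be as in Section \ref{sec:rate}. Define $G$ by $\hat G(\xi)=(1+\xi\cdot\xi)^{-s/2}\hat\rho(h\xi)$, and let $N$ be its norm in $\mathbb L^2(\R^\ell)$. The following holds with constants that do not depend on $h$. The number $N^2$ is comparable to $\int_{\abs\xi\le1/h}(1+\abs\xi)^{-2s}d\xi$, and
\begin{equation}\label{eq:G1}
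\abs{G(x)}\le C\min\bigl(h^{-\ell/2}N,\ \abs x^{-\ell-1}\bigr)\,.
\end{equation}
If $nh\ge1$, then, for all $x$,
\begin{equation}\label{eq:G2}
n^{-\ell}\sum_{j\in\Z^\ell}G(x-j/n)^2=N^2\,.
\end{equation}
For every compactly supported finite signed measure $\nu$ on $\U$ and all $z>0$,
\begin{equation}\label{eq:G3}
z\Leb\{x:\abs{G*\nu(x)}>z\}\le C\norm\nu_{-s}\,.
\end{equation}
\end{lemma}

\begin{proof}
The estimate of $N$ follows from Plancherel's identity. The first bound in \eqref{eq:G1} follows from the Cauchy--Schwarz inequality, since $\hat G$ vanishes for $\abs\xi>2/h$. The second holds because $\abs{D^{\ell+1}\hat G}\le C(1+\abs\xi)^{-s-\ell-1}$, which is integrable. The Fourier transform of $G^2$ vanishes for $\abs\xi>4/h$, and hence at all nonzero points of $2\pi n\Z^\ell$. Poisson's summation formula gives \eqref{eq:G2}.

For Schwartz functions $f$, we have $\abs{\pr f\nu}\le\norm\nu_{-s}\max_{j\le s}\sup\abs{D^jf}$. By the Hahn--Banach and Riesz theorems, $\nu=\sum_{\abs\iota\le s}\partial^\iota\nu_\iota$, where $\iota$ ranges over multi-indices and the $\nu_\iota$ are signed measures of total variation at most $C\norm\nu_{-s}$. Therefore
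\[
G*\nu=\sum_{\abs\iota\le s}T_\iota(\rho_h*\nu_\iota)\,,
\]
where $T_\iota$ is the Fourier multiplier with symbol $(\mathrm i\xi)^\iota(1+\xi\cdot\xi)^{-s/2}$. For every $j\ge0$, the derivatives of order $j$ of this symbol are $O(\abs\xi^{-j})$. By the Mikhlin--H\"ormander theorem, such a multiplier maps $\mathbb L^1$ boundedly into weak $\mathbb L^1$; see Theorem 6.2.7 in Grafakos \cite{Gra14}. The $\mathbb L^1$--norm of $\rho_h*\nu_\iota$ is at most $C\norm\nu_{-s}$, and \eqref{eq:G3} follows.
\end{proof}

\end{document}
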